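\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE On the complexified Lyapunov exponents and the multicritical\\[2mm]
points of one-frequency Schr\"odinger operators}

\vspace{30pt}
{\bf Abstract}
\vspace{10pt}

\parbox{13cm}{\small We consider discrete one-frequency Schr\"odinger operators with real-analytic potentials. By Avila's global theory, the Lyapunov exponent is a non-negative, even, convex and piecewise linear function of the imaginary part of the phase, with integer slopes. We first prove the converse. For every irrational frequency, every such function on a closed interval is realized by a real trigonometric polynomial potential. If the energy lies in the spectrum, the value of the integrated density of states can be prescribed as well. This determines all the Lyapunov spectra of the dual finite-range operators. We then show that every analytic potential, other than a trigonometric polynomial of degree less than $d$, can be made critical with acceleration at least $d$ by adjusting its coupling and its harmonics of order less than $d$. No arithmetic condition and no small or large parameter is used. The proofs solve a real inverse problem for the discriminant at rational frequencies with odd denominator.}
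\end{center}

\tableofcontents

\section{Introduction}

The global theory of Avila \cite{Av} classifies the energies of a one-frequency Schr\"odinger operator by means of a single function $L(y)$, the Lyapunov exponent at phases with imaginary part $y/2\pi$. For an irrational frequency this function is non-negative, even, convex and piecewise linear with integer slopes. Its slope at $0^+$ is called the acceleration. In the present article we solve the corresponding inverse problem: {\it which functions $L(y)$ actually occur?} We prove that on a closed strip there is no constraint besides those just listed, and we obtain the complete list for the trigonometric polynomials of a given degree and leading coefficient (Theorem \ref{thm:main} and Corollary \ref{cor:strip}). We also prove that critical points of acceleration at least $d$ occur in every family obtained from an analytic potential, not itself a trigonometric polynomial of degree less than $d$, by varying the coupling and the harmonics of order less than $d$ (Theorem \ref{thm:multi}). In both results the integrated density of states at an energy of the spectrum can be prescribed freely.

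\subsection{Literature summary}

The complexification of the phase was used by Herman \cite{He} to bound the Lyapunov exponent from below for trigonometric polynomials, and by Sorets and Spencer \cite{SS} for large analytic potentials. Continuity in the frequency and in the cocycle is due to Bourgain and Jitomirskaya \cite{BJ}, see also \cite{JKS,AJS}. Avila \cite{Av} deduced from it the quantization of the slopes, and showed that a typical operator has no critical energy. Ge, Jitomirskaya, You and Zhou \cite{GJYZ}, extending a formula of Haro and Puig \cite{HP}, identified the corners of $L(y)$ with the Lyapunov exponents of the Aubry dual operator. The first non-zero slope now delimits the scope of several theorems. For example, the robust Cantor spectrum of \cite{GJY} is obtained where that slope equals one.\footnote{Such energies are said to be of type I.}

Less is known about the existence of potentials with a given $L(y)$. The almost Mathieu potential \cite{Av} and its rescalings $2\lambda\cos 2\pi kx$ give functions with a single corner in $y\geq0$. For a large potential, $L(y)$ is close to $\int\log|V(x+iy/2\pi)|\,dx$. This approximation does not produce coinciding corners, and it says nothing where $L$ is small or zero. Marx, Shou and Wellens \cite{MSW} gave criteria for subcritical behavior of trigonometric polynomials. The closest construction known to us is that of Ye and You \cite{YY}. They select the coefficients of a trigonometric polynomial by a KAM scheme, and obtain an energy of acceleration $k$ at which the H\"older exponent $1/2k$ of the integrated density of states is attained. To our knowledge, it was not known for any irrational frequency whether every function allowed by Avila's theorem occurs.

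\subsection{Motivations for the use of rational frequencies}

At an irrational frequency there is in general no formula for $L(y)$ in terms of the potential. At the frequency $p/q$, on the other hand, $L(y)$ is determined by the discriminant, which only contains harmonics divisible by $q$. This is the mechanism behind Chambers' formula \cite{Ch} and behind Avila's proof of the quantization. For a trigonometric polynomial, the discriminant has exactly as many free coefficients as the potential. The map from the potential to the discriminant is polynomial, and its leading part is the multiplicative average $\prod_jV(x+j/q)$ up to sign.

Equations of the same kind, for an unknown polynomial in a cyclic three-term recurrence, characterize the transfer matrix eigenvalues of integrable models at roots of unity \cite{BBP,GN}. The idea of solving a polynomial inverse spectral problem by inspecting its leading homogeneous part is also classical \cite{Fr}. We need three further facts. For odd $q$ the equations have {\it real} solutions. One equation can be replaced by a condition on the density of states. Finally, the solutions remain bounded as $q\to\infty$.

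\subsection{Paper organization}

Section 2 defines the model and recalls the results that we use. Section 3 describes the discriminant at rational frequencies, and Section 4 solves the inverse problem for it. Section 5 deals with the limit toward an irrational frequency. The main theorems are proved in Section 6. The last section states what remains open.

\section{The one-frequency Schr\"odinger operator}

\subsection{Definitions and first properties}

Let $\T=\R/\Z$ and $h>0$. We denote by $\cA_h$ the real vector space of $1$-periodic functions which are real on $\R$ and holomorphic in a neighborhood of the strip $|\mathrm{Im}\,x|\leq h/2\pi$. The supremum norms on this strip and on $\T$ are written $\|\cdot\|_h$ and $\|\cdot\|_\infty$. Let $\cP_m$ be the space of real trigonometric polynomials of degree at most $m$, and $\cP_m^0$ its subspace of functions with zero mean.

For $\alpha\in\R$, $V\in\cA_h$ and $x\in\T$, the operator is
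\begin{equation}
(H_{\alpha,V,x}\psi)_m=\psi_{m+1}+\psi_{m-1}+V(x+m\alpha)\psi_m,\qquad\psi\in\ell^2(\Z).
\end{equation}
Since the energy can be absorbed in $V$, we work at energy zero. The transfer matrices are
\begin{equation}
A(x)=\begin{pmatrix}-V(x)&-1\\1&0\end{pmatrix},\qquad M_m(x)=A(x+(m-1)\alpha)\cdots A(x),
\end{equation}
and the complexified Lyapunov exponent is
\begin{equation}
L(\alpha,V;y)=\lim_{m\to\infty}\frac1m\int_\T\log\|M_m(x+iy/2\pi)\|\,dx,\qquad|y|\leq h.
\end{equation}
For every real $\alpha$ it is non-negative because $\det A=1$, even in $y$ because $V$ is real, and convex in $y$ by subharmonicity. The {\it acceleration} $\omega(\alpha,V)$ is its right derivative at $y=0$. For $V\in\cP_m$ we have $L(\alpha,V;y)\leq m|y|+O(1)$, so convexity gives
\begin{equation}\label{eq:accel}
\omega(\alpha,V)\leq m\qquad(V\in\cP_m).
\end{equation}
The potential is called {\it critical} if $L(\alpha,V;0)=0$ and $\omega(\alpha,V)>0$.

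The integrated density of states is
\begin{equation}
N(\alpha,V;E)=\int_\T\langle\delta_0,\mathbf 1_{(-\infty,E]}(H_{\alpha,V,x})\delta_0\rangle\,dx .
\end{equation}
It is a continuous function of $E$ for every real $\alpha$, see \cite{DF}.

\begin{theorem}\label{thm:cont}
{\bf(\cite{BJ,JKS}; see also \cite{AJS})} Let $\alpha$ be irrational, let $\alpha_n\to\alpha$ be real numbers, and let $\|V_n-V\|_h\to0$ in $\cA_h$. Then $L(\alpha_n,V_n;y)\to L(\alpha,V;y)$ for $|y|<h$.
\end{theorem}

\begin{theorem}\label{thm:avila}
{\bf(\cite{Av})} Let $\alpha$ be irrational and $V\in\cA_h$. Then $L(\alpha,V;\cdot)$ is piecewise linear on $[-h,h]$, with finitely many pieces and integer slopes. The energy zero lies outside the spectrum if and only if $L(\alpha,V;0)>0$ and $\omega(\alpha,V)=0$.
\end{theorem}

\subsection{A lower bound which is uniform in the frequency}

We need the bound of Sorets and Spencer \cite{SS} uniformly over a finite-dimensional space and over all frequencies. We include the short proof by convexity.

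\begin{lemma}\label{lem:ss}
Let $\cF\subset\cA_h$ be a finite-dimensional subspace. There is a constant $C_\cF$ such that
\begin{equation}
L(\alpha,V;0)\geq\log\|V\|_h-C_\cF\qquad\text{for all }\alpha\in\R,\ V\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
A non-zero element of $\cF$ has finitely many zeros modulo $1$ in the strip. It therefore has no zero on some line $\mathrm{Im}\,x=y_1/2\pi$ with $0\leq y_1\leq h/2$. By compactness of the unit sphere of $\cF$ there is $c\in(0,1]$ with the following property: for every $V\in\cF$ one can choose $y_1\in[0,h/2]$ so that $|V|\geq c\|V\|_h$ on the corresponding line.

Put $\mu=\|V\|_h$. If $c\mu<2$, then $L\geq0\geq\log\mu-\log(2/c)$. Suppose that $c\mu\geq2$. On the chosen line, the solution of the eigenvalue equation with $\psi_{-1}=0$ and $\psi_0=1$ satisfies $|\psi_{m+1}|\geq(c\mu-1)|\psi_m|$, by induction on $m$. Hence $L(\alpha,V;y_1)\geq\log(c\mu/2)$. We also have $L(\alpha,V;h)\leq\log(\mu+1)\leq\log2\mu$. With $s=y_1/h\leq1/2$, convexity gives
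\begin{equation}
(1-s)L(\alpha,V;0)\geq\log(c\mu/2)-s\log2\mu\geq(1-s)\log\mu-\log(4/c).
\end{equation}
So we can take $C_\cF=2\log(4/c)$.
\end{proof}

\section{Rational frequencies}

In this section and the next one, $\alpha=p/q$ is a reduced fraction with $q\geq3$ {\it odd}.

\subsection{The discriminant and the multiplicative average}

The discriminant $D_V(x)=\mathrm{tr}\,M_q(x)$ is invariant under $x\mapsto x+\alpha$, by cyclicity of the trace. It is therefore $1/q$-periodic, and we write
\begin{equation}
D_V(x)=\sum_{k\in\Z}b_k(V)\,e^{2\pi ikqx},\qquad b_{-k}(V)=\overline{b_k(V)} .
\end{equation}
Expanding the product of the transfer matrices gives
\begin{equation}\label{eq:expand}
D_V(x)=-\Pi_V(x)+(\text{terms of lower degree}),\qquad\Pi_V(x)\equiv\prod_{j=0}^{q-1}V(x+j/q).
\end{equation}
The terms of lower degree form a polynomial of degree at most $q-2$ in the $q$ values $V(x+j/q)$, with coefficients independent of $V$ and $x$.

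\begin{lemma}\label{lem:disc}
{\sf I)} Let $V$ be a real trigonometric polynomial of degree $m\geq1$, and let $c$ be its coefficient of $e^{2\pi imx}$. Then $-\Pi_V$ and $D_V$ have degree $mq$, and in both the coefficient of $e^{2\pi imqx}$ is $-c^q$.

{\sf II)} For $V\in\cA_h$ and $|y|\leq h$,
\begin{equation}\label{eq:Lrat}
\Big|\,qL(\alpha,V;y)-\int_\T\log^+|D_V(x+iy/2\pi)|\,dx\,\Big|\leq\log2 .
\end{equation}

{\sf III)} If $V$ belongs to a finite-dimensional subspace $\cF\subset\cA_h$, then
\begin{equation}\label{eq:apriori}
\|V\|_h\leq e^{C_\cF}\big(2\max\{1,\|D_V\|_\infty\}\big)^{1/q},
\end{equation}
where $C_\cF$ does not depend on $p/q$.
\end{lemma}

\begin{proof}
The top coefficient of $\Pi_V$ is $c^q\prod_je^{2\pi imj/q}=c^qe^{\pi im(q-1)}=c^q$. The other terms in (\ref{eq:expand}) have degree at most $m(q-2)$. This proves {\sf I)}.

By the spectral radius formula, $qL(\alpha,V;y)=\int_\T\log r(x)\,dx$, where $r(x)\geq1$ is the spectral radius of $M_q(x+iy/2\pi)$. A matrix of determinant one and trace $D$ satisfies $|D|\leq2r$ and $r\leq|D|+1$. This proves {\sf II)}. Point {\sf III)} follows from {\sf II)} at $y=0$ and Lemma \ref{lem:ss}.
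\end{proof}

\subsection{The density of states at a fixed phase}

Let $\nu(V,x;E)$ be the integrated density of states of the $q$-periodic operator $H_{\alpha,V,x}$. It is continuous in $E$ and $1/q$-periodic in $x$, and its mean over $x$ is $N(\alpha,V;E)$. Changing the potential sequence by at most $\eta$ moves the energy argument of $\nu$ by at most $\eta$. More precisely, if $\|H_{\alpha,V,x}-H_{\alpha,V',x'}\|\leq\eta$, then
\begin{equation}\label{eq:mono}
\nu(V,x;-\eta)\leq\nu(V',x';0)\leq\nu(V,x;\eta).
\end{equation}
In particular $\nu(V)\equiv\nu(V,0;0)$ is a continuous function of $V$.

We use two standard facts of Floquet theory \cite[Ch.~7]{Te}. First, $D_{V-E}(x)$ is a monic polynomial of degree $q$ in $E$, and its zeros lie in the spectrum of $H_{\alpha,V,x}$. Second, $|D_V(0)|=2|\cos\pi q\nu(V)|$ whenever $q\nu(V)\notin\Z$. Consequently
\begin{equation}\label{eq:half}
q\nu(V)\in\tfrac12+\Z\quad\Longrightarrow\quad D_V(0)=0 .
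\end{equation}

We call a continuous function $g:\cA_h\to\R$ {\it signed} if there is $\rho>0$ such that $g(V)<0$ whenever $V\geq\rho$ on $\T$, and $g(V)>0$ whenever $V\leq-\rho$ on $\T$.

\begin{lemma}\label{lem:signed}
The functions $\nu(V)-\theta$, for $0<\theta<1$, and $b_0(V)-\beta$, for $\beta\in\R$, are signed.
\end{lemma}

\begin{proof}
If $V\geq\rho>2$, the spectrum of each $H_{\alpha,V,x}$ lies in $[\rho-2,\infty)$. Then $\nu(V)=0$ and, since $q$ is odd, $D_V(x)\leq-(\rho-2)^q$ for all $x\in\T$. If $V\leq-\rho$, then in the same way $\nu(V)=1$ and $D_V(x)\geq(\rho-2)^q$. It remains to take $\rho$ large.
\end{proof}

\section{The inverse problem for the discriminant}

Fix $d\geq1$. We collect the non-constant low harmonics of the discriminant in the function
\begin{equation}
B(V)=\sum_{0<|k|<d}b_k(V)\,e^{2\pi ikx}\in\cP^0_{d-1}.
\end{equation}
The real spaces $\cP_{d-1}$ and $\cP^0_{d-1}\times\R$ both have dimension $2d-1$. We equip $\cP_{d-1}$ with the norm $\|\cdot\|_\infty$. For the Brouwer degree we refer to \cite[Ch.~1]{De}. We use Borsuk's theorem: an odd continuous map which does not vanish on the boundary of a ball centered at the origin has odd degree on that ball.

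\begin{proposition}\label{prop:degree}
Let $B^*\in\cP^0_{d-1}$, let $g$ be signed, and let $\mathcal U\subset\cA_h$ be bounded. For $U\in\mathcal U$ define
\begin{equation}
\Psi_U:\cP_{d-1}\to\cP^0_{d-1}\times\R,\qquad\Psi_U(P)=\big(B(U+P)-B^*,\ g(U+P)\big).
\end{equation}
There is $R>0$ such that, for all $U\in\mathcal U$, the map $\Psi_U$ has no zero on the sphere of radius $R$ and has odd degree on the ball of radius $R$. In particular it has a zero in this ball.
\end{proposition}

\begin{proof}
For $Q\in\cP_{d-1}$, let $B^0(Q)$ be defined like $B(Q)$, with $-\Pi_Q$ in place of $D_Q$. The map $B^0$ is homogeneous of degree $q$, hence odd. By Lemma \ref{lem:disc}\,{\sf I)}, $B^0(Q)=0$ if and only if $Q$ is constant. Let $S$ be the unit sphere of $\cP_{d-1}$. By (\ref{eq:expand}),
\begin{equation}\label{eq:limit}
R^{-q}\big(B(U+RQ)-B^*\big)\longrightarrow B^0(Q)\qquad(R\to\infty),
\end{equation}
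uniformly for $Q\in S$ and $U\in\mathcal U$. For $s\in[0,1]$ consider the map
\begin{equation}\label{eq:homotopy}
Q\mapsto\Big((1-s)R^{-q}\big(B(U+RQ)-B^*\big)+sB^0(Q),\ \ (1-s)\,g(U+RQ)-s\int_\T Q\Big).
\end{equation}
We claim that it has no zero on $S$ when $R$ is large.

Let $\Omega=\{Q\in S:\min_\T|Q|>1/2\}$. This is an open subset of $S$ which contains the two constants $\pm1$. On the compact set $S\setminus\Omega$ the norm of $B^0$ is bounded away from zero. By (\ref{eq:limit}), the first component of (\ref{eq:homotopy}) does not vanish there for large $R$.

If $Q\in\Omega$, then either $Q>1/2$ on $\T$ or $Q<-1/2$ on $\T$. In the first case $U+RQ\geq\rho$ for large $R$, uniformly in $U$ and $Q$. Then $g(U+RQ)$ and $-\int Q$ are both negative. In the second case they are both positive. So the second component does not vanish on $\Omega$, and the claim follows.

At $s=1$ the map (\ref{eq:homotopy}) is odd, so its degree on the unit ball is odd. At $s=0$ it is $\Psi_U$, up to positive rescalings of the variable and of the first component.
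\end{proof}

In the next statement the coupling is one more unknown, and the size of the discriminant is one more datum.

\begin{proposition}\label{prop:coupling}
Let $V_0\in\cA_h\setminus\cP_{d-1}$ and $\ell_0\geq0$. Let $\theta\in(0,1)$ satisfy $q\theta\in\frac12+\Z$. There are $t\geq0$ and $P\in\cP_{d-1}$ such that $V=tV_0+P$ satisfies
\begin{equation}\label{eq:three}
B(V)=0,\qquad\nu(V)=\theta,\qquad\|D_V\|_\infty=e^{q\ell_0}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\cF=\R V_0\oplus\cP_{d-1}$ and $f(t,P)=\|D_{tV_0+P}\|_\infty-e^{q\ell_0}$. The distance from $V_0$ to $\cP_{d-1}$ is positive. By (\ref{eq:apriori}) we can therefore choose $T>0$ so that $f(T,P)>0$ for all $P\in\cP_{d-1}$.

Apply Proposition \ref{prop:degree} with $B^*=0$, $g=\nu-\theta$ and $\mathcal U=\{tV_0:0\leq t\leq T\}$. Let $\mathbb B$ be the resulting closed ball, and consider the map
\begin{equation}
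(t,P)\mapsto\big(\Psi_{tV_0}(P),\ f(t,P)\big)\qquad\text{on }[0,T]\times\mathbb B .
\end{equation}
Its first component does not vanish on $[0,T]\times\partial\mathbb B$, and $f>0$ at $t=T$. Suppose that $t=0$ and $\Psi_0(P)=0$. Then $D_P$ is constant, because $b_k(P)=0$ for $|k|\geq d$ and $B(P)=0$. By (\ref{eq:half}) this constant is zero, so $f(0,P)<0$.

It follows that the linear homotopy from $f$ to $t-T/2$ produces no zero of the map on the boundary of $[0,T]\times\mathbb B$. Neither does the subsequent homotopy which replaces $\Psi_{tV_0}$ by $\Psi_{((1-s)t+sT/2)V_0}$. The final map is the product of $\Psi_{TV_0/2}$ and $t\mapsto t-T/2$. Its degree is odd, so the original map has a zero.
\end{proof}

\section{The limit toward an irrational frequency}

From now on $\alpha$ is irrational. We fix reduced fractions $\alpha_n=p_n/q_n\to\alpha$ with odd $q_n\geq3$. They exist, since two consecutive continued fraction denominators are coprime. For a sequence of potentials $V_n$ we write $D_n$, $b_{n,k}$ and $\nu_n$ for $D_{V_n}$, $b_k(V_n)$ and $\nu(V_n)$ computed at the frequency $\alpha_n$.

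The next proposition is the argument by which Avila proved the quantization of the slopes \cite{Av}. We repeat it because our potentials depend on $n$.

\begin{proposition}\label{prop:trop}
Let $V_n\to V$ in $\cA_h$. After passing to a subsequence, the limits
\begin{equation}
a_k=\lim_{n\to\infty}q_n^{-1}\log|b_{n,k}|\in[-\infty,\infty),\qquad k\geq0,
\end{equation}
exist, and
\begin{equation}\label{eq:trop}
L(\alpha,V;y)=\max\Big\{0,\ \sup_{k\geq0}\,(a_k+k|y|)\Big\}\qquad\text{for }|y|<h .
\end{equation}
Moreover, there is an integer $K$ such that $\sum_{|k|>K}|b_{n,k}|\to0$.
\end{proposition}

\begin{proof}
Put $C_0=1+\sup_n\|V_n\|_h$. Then $|D_n|\leq2C_0^{q_n}$ on the strip, and so
\begin{equation}
|b_{n,k}|\leq2C_0^{q_n}e^{-|k|q_nh}.
\end{equation}
A diagonal subsequence gives the limits $a_k$, and $a_k\leq\log C_0-kh$.

Fix $|y|<h$, and choose $K$ with $C_0e^{-(K+1)(h-|y|)}\leq1/2$. Then $a_k+k|y|<0$ for $k>K$, and
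\begin{equation}\label{eq:tail}
\sum_{|k|>K}|b_{n,k}|\,e^{|k|q_n|y|}=O(2^{-q_n}).
\end{equation}
This proves the last assertion.

Let $D_n^K$ be the sum of the harmonics of $D_n$ with $|k|\leq K$. On the line $\mathrm{Im}\,x=y/2\pi$, it is a Laurent polynomial in $e^{2\pi iq_n\mathrm{Re}\,x}$ with exponents between $-K$ and $K$. The largest modulus of its coefficients is
\begin{equation}
m_n=\max_{0\leq k\leq K}|b_{n,k}|\,e^{kq_n|y|}.
\end{equation}
On this line $|D_n^K|\leq(2K+1)m_n$. By Mahler's inequality, the mean of $\log|D^K_n|$ on the line is at least $\log m_n-2K\log2$. Hence the mean of $\log^+|D_n^K|$ equals $\log^+m_n+O(1)$. By (\ref{eq:tail}) the same holds for $\log^+|D_n|$. Now (\ref{eq:Lrat}) gives
\begin{equation}
L(\alpha_n,V_n;y)=q_n^{-1}\log^+m_n+O(q_n^{-1}),
\end{equation}
and (\ref{eq:trop}) follows from Theorem \ref{thm:cont}.
\end{proof}

\begin{lemma}\label{lem:ids}
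If $V_n\to V$ in $\cA_h$, then $\nu_n\to N(\alpha,V;0)$.
\end{lemma}

\begin{proof}
Each moment of $dN(\alpha_n,V_n;\cdot)$ is the integral of a fixed polynomial in finitely many of the values $V_n(x+j\alpha_n)$. The moments therefore converge to those of $dN(\alpha,V;\cdot)$, and the supports are uniformly bounded. So the measures converge weakly. Since $N(\alpha,V;\cdot)$ is continuous, the distribution functions converge uniformly.

Put $\eta_n=\|V_n'\|_\infty/q_n$, which tends to zero by Cauchy's estimate. Averaging (\ref{eq:mono}) over $0\leq x\leq1/q_n$, with $x'=0$, gives
\begin{equation}
N(\alpha_n,V_n;-\eta_n)\leq\nu_n\leq N(\alpha_n,V_n;\eta_n).
\end{equation}
Both bounds tend to $N(\alpha,V;0)$.
\end{proof}

\section{Potentials with prescribed Lyapunov exponents}

We can now prove the main results. Given $\kappa\in[0,1]$, we fix numbers $\theta_n\in(0,1)$ with $q_n\theta_n\in\frac12+\Z$ and $\theta_n\to\kappa$.

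\subsection{Trigonometric polynomials}

Every real trigonometric polynomial of degree $d\geq1$ is a translate of an element of
\begin{equation}
\mathcal V_{d,\lambda}\equiv2\lambda\cos2\pi dx+\cP_{d-1}
\end{equation}
for some $\lambda>0$. A translation changes neither $L$ nor $N$.

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational, $d\geq1$ and $\lambda>0$.

{\sf I)} The functions $L(\alpha,V;\cdot)$ with $V\in\mathcal V_{d,\lambda}$ are exactly the functions
\begin{equation}\label{eq:ell}
\ell(y)=\log\lambda+\sum_{j=1}^d\max\{|y|,\gamma_j\},\qquad y\in\R,
\end{equation}
with
\begin{equation}\label{eq:cone}
0\leq\gamma_1\leq\dots\leq\gamma_d,\qquad\log\lambda+\sum_{j=1}^d\gamma_j\geq0 .
\end{equation}

{\sf II)} Suppose moreover that $\gamma_1=0$ or $\ell(0)=0$. Then for every $\kappa\in[0,1]$ there is $V\in\mathcal V_{d,\lambda}$ with $L(\alpha,V;\cdot)=\ell$ and $N(\alpha,V;0)=\kappa$.
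\end{theorem}

\begin{proof}
By Lemma \ref{lem:disc}\,{\sf I)}, every $V\in\mathcal V_{d,\lambda}$ satisfies, at each frequency $\alpha_n$,
\begin{equation}\label{eq:top}
b_{\pm d}(V)=-\lambda^{q_n},\qquad b_k(V)=0\quad\text{for }|k|>d .
\end{equation}
Apply Proposition \ref{prop:trop} to a constant sequence, with $h$ arbitrarily large. It shows that $L(\alpha,V;\cdot)$ is non-negative, even and convex with integer slopes, and that it equals $\log\lambda+d|y|$ for large $|y|$. Let $\gamma_j$ be the least $y\geq0$ at which the right derivative is at least $j$. Then $L(\alpha,V;\cdot)$ has the form (\ref{eq:ell}), and (\ref{eq:cone}) holds.

Conversely, let $\gamma_1,\dots,\gamma_d$ satisfy (\ref{eq:cone}), and put
\begin{equation}
u_k=\log\lambda+\sum_{j>k}\gamma_j\qquad(0\leq k\leq d).
\end{equation}
Then $u_0\geq u_1\geq\dots\geq u_d=\log\lambda$ and $u_0=\ell(0)\geq0$, and
\begin{equation}\label{eq:legendre}
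\ell(y)=\max_{0\leq k\leq d}(u_k+k|y|).
\end{equation}
At the frequency $\alpha_n$ we apply Proposition \ref{prop:degree} with
\begin{equation}
U=2\lambda\cos2\pi dx,\qquad B^*=\sum_{0<|k|<d}e^{q_nu_{|k|}}e^{2\pi ikx}.
\end{equation}
We take $g=b_0-e^{q_nu_0}$ for {\sf I)} and $g=\nu-\theta_n$ for {\sf II)}. Both functions are signed, by Lemma \ref{lem:signed}. We obtain potentials $V_n\in\mathcal V_{d,\lambda}$ which, by (\ref{eq:top}), satisfy
\begin{equation}\label{eq:bk}
|b_{n,k}|=e^{q_nu_{|k|}}\quad(1\leq|k|\leq d),\qquad b_{n,k}=0\quad(|k|>d).
\end{equation}
In case {\sf I)} we have $b_{n,0}=e^{q_nu_0}$. In case {\sf II)}, (\ref{eq:half}) gives $D_n(0)=0$, and so
\begin{equation}\label{eq:b0}
|b_{n,0}|\leq\sum_{k\neq0}|b_{n,k}|\leq2d\,e^{q_nu_1}.
\end{equation}
In both cases $\|D_n\|_\infty\leq4d\,e^{q_nu_0}$. By (\ref{eq:apriori}) with $\cF=\cP_d$, the sequence $V_n$ is bounded. A subsequence therefore converges to some $V\in\mathcal V_{d,\lambda}$, and the convergence holds in $\cA_h$ for every $h$.

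We apply Proposition \ref{prop:trop} to this subsequence. By (\ref{eq:bk}), $a_k=u_k$ for $1\leq k\leq d$ and $a_k=-\infty$ for $k>d$. In case {\sf I)} also $a_0=u_0\geq0$, and (\ref{eq:trop}) and (\ref{eq:legendre}) give $L(\alpha,V;\cdot)=\ell$.

In case {\sf II)}, (\ref{eq:b0}) gives $a_0\leq u_1$, so that
\begin{equation}
L(\alpha,V;y)=\max\Big\{0,\ \max_{1\leq k\leq d}(u_k+k|y|)\Big\}.
\end{equation}
The hypothesis of {\sf II)} says that $u_0=u_1$ or $u_0=0$. Since $u_0\geq0$ and $u_0\geq u_1$, it gives $u_0=\max\{0,u_1\}$. The right hand side is thus again $\ell(y)$. Finally $N(\alpha,V;0)=\lim\theta_n=\kappa$, by Lemma \ref{lem:ids}.
\end{proof}

\noindent{\bf Remark 1.} By Theorem \ref{thm:avila}, the hypothesis of {\sf II)} holds exactly when the energy lies in the spectrum. On the spectrum, the function $L(y)$ and the integrated density of states are therefore independent invariants. In particular each such function is realized by uncountably many potentials in $\mathcal V_{d,\lambda}$, no two of which are translates of each other.

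\begin{corollary}\label{cor:strip}
Let $\alpha$ be irrational and $h>0$. A function $\ell$ on $[-h,h]$ equals $L(\alpha,V;\cdot)$ for some $V\in\cA_h$ if and only if it is non-negative, even, convex and piecewise linear with integer slopes. In that case $V$ can be taken to be a trigonometric polynomial. If $\ell(0)=0$ or $\ell'(0^+)>0$, the value $N(\alpha,V;0)\in[0,1]$ can be prescribed as well.
\end{corollary}

\begin{proof}
The conditions are necessary by Section 2.1. Conversely, let $d-1$ be the left derivative of $\ell$ at $h$, and extend $\ell$ to $\R$ by $\ell(h)+d(|y|-h)$. The extension has the form (\ref{eq:ell})--(\ref{eq:cone}) with $\log\lambda=\ell(h)-dh$. So Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Lyapunov spectra of the dual operators}

For $V=\sum_{|k|\leq d}\hat V_ke^{2\pi ikx}\in\mathcal V_{d,\lambda}$, the Aubry dual equation at energy zero is
\begin{equation}\label{eq:dual}
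\sum_{|k|\leq d}\hat V_k\,\phi_{m+k}+2\cos\big(2\pi(\xi+m\alpha)\big)\,\phi_m=0,\qquad\xi\in\T .
\end{equation}
Its transfer matrices have size $2d$, and its Lyapunov exponents are $\pm\hat\gamma_1,\dots,\pm\hat\gamma_d$ with $0\leq\hat\gamma_1\leq\dots\leq\hat\gamma_d$. The multiplicative Jensen formula of \cite{GJYZ}, together with the formula of \cite{HP}, states that
\begin{equation}
L(\alpha,V;y)=\log\lambda+\sum_{j=1}^d\max\{|y|,\hat\gamma_j\}.
\end{equation}
The function (\ref{eq:ell}) determines the ordered numbers $\gamma_j$. Theorem \ref{thm:main} therefore gives:

\begin{corollary}
For every irrational $\alpha$, as $V$ ranges over $\mathcal V_{d,\lambda}$, the non-negative Lyapunov exponents of (\ref{eq:dual}) range over all of the set (\ref{eq:cone}). In particular, every pattern of multiplicities and every number of vanishing exponents compatible with (\ref{eq:cone}) occurs.
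\end{corollary}

\subsection{Multicritical points of analytic potentials}

We now keep the high harmonics of an arbitrary analytic potential, up to a common factor.

\begin{theorem}\label{thm:multi}
Let $\alpha$ be irrational, $d\geq1$ and $V_0\in\cA_h\setminus\cP_{d-1}$. For every $\ell_0\geq0$ and $\kappa\in[0,1]$ there are $t>0$ and $P\in\cP_{d-1}$ such that $V=tV_0+P$ satisfies
\begin{equation}
L(\alpha,V;0)=\ell_0,\qquad\omega(\alpha,V)\geq d,\qquad N(\alpha,V;0)=\kappa .
\end{equation}
In particular, for $\ell_0=0$ the potential $V$ is critical with acceleration at least $d$.
\end{theorem}

\begin{proof}
At the frequency $\alpha_n$, Proposition \ref{prop:coupling} with $\theta=\theta_n$ gives $V_n=t_nV_0+P_n$ satisfying (\ref{eq:three}). By (\ref{eq:apriori}) this sequence is bounded in $\R V_0\oplus\cP_{d-1}$. We pass to a subsequence which converges to some $V=tV_0+P$, with $t\geq0$, and along which the limits of Proposition \ref{prop:trop} exist. Lemma \ref{lem:ids} gives $N(\alpha,V;0)=\kappa$.

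Since $|b_{n,k}|\leq\|D_n\|_\infty=e^{q_n\ell_0}$, we have $a_k\leq\ell_0$ for all $k$. On the other hand, $b_{n,k}=0$ for $0<|k|<d$, and $D_n(0)=0$ by (\ref{eq:half}). Hence $|b_{n,0}|\leq\sum_{|k|\geq d}|b_{n,k}|$. With $K\geq d$ as in Proposition \ref{prop:trop}, we get
\begin{equation}
e^{q_n\ell_0}=\|D_n\|_\infty\leq2\sum_{|k|\geq d}|b_{n,k}|\leq4K\max_{d\leq k\leq K}|b_{n,k}|+o(1).
\end{equation}
The left hand side is at least one. It follows that $a_k=\ell_0$ for some $k$ with $d\leq k\leq K$. By (\ref{eq:trop}),
\begin{equation}
L(\alpha,V;0)=\ell_0,\qquad L(\alpha,V;y)\geq\ell_0+d|y|\quad\text{for }|y|<h .
\end{equation}
So $\omega(\alpha,V)\geq d$. By (\ref{eq:accel}) this excludes $t=0$.
\end{proof}

The inequality in Theorem \ref{thm:multi} cannot be replaced by an equality for every $V_0$. For $d=1$ and $V_0=\cos4\pi x$, all the slopes are even. Equality does hold when the $d$-th harmonic dominates.

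\begin{corollary}
Let $\alpha$ be irrational, $d\geq1$, $\ell_0\geq0$ and $W\in\cA_h$. There is $\delta_0>0$ with the following property. For all $|\delta|<\delta_0$ and $\kappa\in[0,1]$, there are $t>0$ and $P\in\cP_{d-1}$ such that
\begin{equation}
V=t\,(2\cos2\pi dx+\delta W)+P
\end{equation}
satisfies $L(\alpha,V;0)=\ell_0$, $\omega(\alpha,V)=d$ and $N(\alpha,V;0)=\kappa$.
\end{corollary}

\begin{proof}
For small $\delta$, the distance from $2\cos2\pi dx+\delta W$ to $\cP_{d-1}$ is bounded below by a positive constant. So Theorem \ref{thm:multi} applies. Suppose that it gives potentials $V_n$ of acceleration at least $d+1$ along some sequence $\delta_n\to0$. By Lemma \ref{lem:ss} with $\cF=\cP_d+\R W$, the $V_n$ are bounded. Hence the $t_n$ are bounded, and a subsequence converges to some $V\in\cP_d$.

By convexity $L(\alpha,V_n;y)\geq\ell_0+(d+1)|y|$, with equality at $y=0$. By Theorem \ref{thm:cont} the same holds for $V$. This contradicts (\ref{eq:accel}). Since the acceleration is an integer, it equals $d$ for all small $\delta$.
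\end{proof}

\section{Conclusion and outlook}

\subsection{Conclusions}

For every irrational frequency, we have characterized the complexified Lyapunov exponents of real-analytic Schr\"odinger cocycles on closed strips. The conditions found by Avila are the only ones, and on the spectrum the integrated density of states adds no further constraint. For trigonometric polynomials of given degree and leading coefficient, the only constraint on the dual Lyapunov spectrum is the inequality $L(0)\geq0$.

We have also shown that high acceleration cannot be avoided in families with enough parameters. Although a typical operator has no critical energy \cite{Av}, each family $\{tV_0+P:t>0,\ P\in\cP_{d-1}\}$ with $V_0\notin\cP_{d-1}$ contains uncountably many critical points of acceleration at least $d$. For $d=2$, this gives energies which are not of type I for any such $V_0$, after adjusting only the coupling, the energy and the first harmonic.

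\subsection{Outlook}

Two related questions are not settled here. The first concerns open strips, where $L(y)$ may have infinitely many corners accumulating at the boundary. Corollary \ref{cor:strip} realizes such a function on each closed substrip. To realize it by a single potential, one would need a bound on our solutions which is uniform in the degree, and Lemma \ref{lem:ss} does not provide one. The second concerns energies outside the spectrum. There the integrated density of states is a gap label, and we have not determined which labels can accompany a given $L(y)$.

\end{document}
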